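\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Covering a random sample of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take two independent uniform samples, of sizes $n$ and $m$, in a compact set $A\subset\R^d$, $d\ge2$. Let $R_{n,m,k}$ be the least radius for which the balls centred on the first sample cover each point of the second at least $k$ times; the value $m=\infty$ stands for covering all of $A$. Limit laws were known for $m$ proportional to $n$ and for $m=\infty$. For fixed $k$ we give one formula for the distribution function of $R_{n,m,k}$, with error $O(1/\log n+1/m)$ uniformly over all $m$. It holds when $A$ has a $C^{1,\alpha}$ boundary or is a convex polytope of any dimension. In the smooth case the boundary takes over from the interior when $m$ is of order $n^{2/d}(\log n)^{3-k-2/d}$, and the passage to complete coverage occurs when $m$ is of order $n(\log n)^{d-1}$. For $m=\infty$ we obtain a rate of convergence in the presence of a boundary, and the limit law for convex polytopes with $d\ge4$. We also show that for $d\geq4$ convexity cannot be omitted, which disproves a conjecture of Penrose.
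\end{abstract}

\section{Introduction}

Scatter $n$ transmitters and $m$ receivers independently and uniformly over a compact region $A\subset\R^d$. How long must the range of the transmitters be if every receiver is to hear at least $k$ of them? The least such range is the {\em two-sample $k$-coverage threshold} of Higgs, Penrose and Yang \cite{HPY}. This paper finds its asymptotic distribution for fixed $k$, with no restriction on how $m$ depends on $n$. We also treat the variant in which the receivers are confined to a set $B$ in the interior of $A$.

The case $m/n\to\tau\in(0,\infty)$ is the subject of \cite{HPY}. There the distribution is found to within $O(1/\log n)$ when $A$ has a $C^{1,1}$ boundary or is a polygon, and also in the interior variant. A result on the torus was given earlier by Iyer and Yogeshwaran \cite{IY}.

The other known case is {\em complete coverage}, in which every point of the region is a receiver. Hall \cite{Hall} and Janson \cite{Janson} solved the interior variant. Penrose \cite{Pen} found the limit law for domains with $C^2$ boundary and for polytopes with $d\le3$, and Penrose and Yang \cite{PYman} extended the smooth case to manifolds with boundary. A rate of convergence was obtained in \cite{PYrate} for the interior variant with a Poisson sample. That paper raises the questions of a rate in the presence of a boundary and of a rate for samples of fixed size.

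These two cases have different centring constants and were handled by different methods. Section 6 of \cite{HPY} points out that the error in the Poisson approximation used there grows like $(m/n)^2$, that simulations with $m=100n$ are far from the resulting formula, and that very large $m$ ought to lead to complete coverage. It also suggests that polytopes in higher dimensions should behave differently from smooth domains.

We prove a single approximation that covers both known cases and all other values of $m$. It applies to convex polytopes in every dimension, and for balls of equal radius it answers the two questions from \cite{PYrate} just mentioned. The uncovered set consists of small, well separated clumps, each close to a cell cut out by Poisson hyperplanes. When $m$ is large, one clump may hold many receivers, so we count the occupied clumps rather than the uncovered receivers. For $k=1$ and away from the boundary, this description of the uncovered set is due to Hall \cite{Hall}; see also Aldous \cite{Aldous} for the general clumping heuristic.

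The formal setting is as follows. Fix $d\ge2$, $k\in\N$, and compact sets $B\subset A\subset\R^d$ with $|B|>0$. Let $X_1,X_2,\dots$ be uniform in $A$ and $Y_1,Y_2,\dots$ uniform in $B$, all independent. Put $\mathcal Y_m:=\{Y_1,\dots,Y_m\}$ and $\mathcal Y_\infty:=B$. Writing $B(y,r)$ for the closed Euclidean ball, define
\[
R_{n,m,k}:=\inf\{r>0:\ \#(\{X_1,\dots,X_n\}\cap B(y,r))\ge k\ \ \forall y\in\mathcal Y_m\},\qquad m\in\N\cup\{\infty\}.
\]
Let $R'_{n,m,k}$ be the same threshold when the two sample sizes are replaced by independent Poisson variables with means $n$ and $m$. Here $n,m$ may be real, and $m=\infty$ again means covering $B$.

We write $|\cdot|$ for volume, or for Hausdorff measure of the appropriate dimension. The origin is $o$, the volume of the unit ball in $\R^j$ is $\theta_j$, and $\bH:=\R^{d-1}\times[0,\infty)$. We set $f_0:=1/|A|$ and
\[
p_k(a):=e^{-a}\sum_{i=0}^{k-1}a^i/i!,\qquad \psi_\lambda(a):=1-e^{-\lambda a},\qquad \psi_\infty(a):=\1\{a>0\},\qquad \lambda^*:=\min(1,\lambda).
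\]

\section{Statement of results}

One of the following is assumed throughout, except in Proposition \ref{p:nonconvex}.
\begin{itemize}
\item[A1:] $B=A$, and for some $\alpha\in(0,1]$, near each boundary point $A$ coincides after a rotation with the epigraph of a function having $\alpha$-H\"older gradient.
\item[A2:] $B=A$ is a convex polytope; or $d\le3$ and $B=A$ is a polygon or polyhedron, not necessarily convex, whose boundary is a topological manifold.
\item[A3:] $B$ lies in the interior of $A$, and $\partial B$ is Lebesgue-null.
\end{itemize}

By a {\em cone} we mean a closed convex polyhedral cone $K\subset\R^d$ with apex $o$ and non-empty interior; $\R^d$ and $\bH$ are examples. Given $K$, set
\[
E:=K\cap(-K),\qquad j:=\dim E,\qquad K':=K\cap E^\perp,\qquad S:=K\cap\partial B(o,1),
\]
\[
\rho:=|K\cap B(o,1)|,\qquad w:=\int_S v\,dv,\qquad \kappa:=\int_{K'}e^{-w\cdot x}dx .
\]
Integrals over $K'$ use $(d-j)$-dimensional Lebesgue measure, which is a unit mass at $o$ if $j=d$. Thus $\kappa=1$ for $\R^d$ and $\kappa=1/\theta_{d-1}$ for $\bH$.

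Let $\Pi$ be a Poisson process of unit intensity on $S\times(0,\infty)$. For $x\in K$ and $a\in\R$ define
\[
\eta_x(y):=\min_{(v,h)\in\Pi}\big(h-(y-x)\cdot v\big),\qquad Z_x(a):=\{y\in K:\eta_x(y)>a\},\qquad Z_x:=Z_x(0).
\]
So $Z_x$ is the cell containing $x$ that is cut out of $K$ by Poisson hyperplanes with normals in $S$. For $\lambda\in(0,\infty]$ let
\begin{equation}\label{e:G}
G_K(\lambda):=\int_{K'}e^{-w\cdot x}\,\E\Big[\frac{\psi_\lambda(|Z_x|)}{|Z_x|}\Big]dx .
\end{equation}

Next we list the {\em strata} of $B$. Under A1 they are $A$, with cone $\R^d$, and $\partial A$, with cone $\bH$. Under A2 they are $A$ itself and those faces of positive dimension whose tangent cone is convex, each with its tangent cone. Under A3 the only stratum is $B$, with cone $\R^d$. For a stratum $\varphi$, we write $j_\varphi,\rho_\varphi,\kappa_\varphi,G_\varphi$ for the quantities attached to its cone $K_\varphi$, so that $j_\varphi=\dim\varphi$. We also set $\sigma_\varphi:=|\varphi|/|A|^{j_\varphi/d}$. Given $n,m,r$, put
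\[
L:=nf_0r^d,\qquad N:=nL^{d-1},\qquad \lambda:=\frac{m|A|}{N|B|},
\]
\begin{equation}\label{e:Lambda}
\Lambda=\Lambda(n,m,r):=\sum_\varphi \sigma_\varphi\,N^{j_\varphi/d}\,p_k(\rho_\varphi L)\,G_\varphi(\lambda).
\end{equation}
Finally let $\delta_n:=0$ under A1 or A2, and $\delta_n:=|\{x:\dist(x,\partial B)\le n^{-1/(2d)}\}|$ under A3.

\begin{theo}[Approximation for all sample sizes]\label{t:main}
Suppose A1, A2 or A3 holds. There is a constant $C=C(A,B,k)$ such that for all $n\ge2$, all $m\in\N\cup\{\infty\}$ and all $r$ with $L\ge1$,
\[
\big|\Pr[R_{n,m,k}\le r]-e^{-\Lambda}\big|\le C\Big(\frac1{\log n}+\frac1m+\delta_n\Big).
\]
The same bound holds for $R'_{n,m,k}$.
\end{theo}

The functions $G_K$ have the following properties.

\begin{prop}\label{p:G}
(a) $G_K$ is finite, increasing, concave and continuous on $(0,\infty]$. It satisfies $G_K(\lambda)=\kappa\lambda+O(\lambda^2)$ as $\lambda\downarrow0$, and $G_K(\lambda)/\lambda^*$ is bounded away from $0$ and $\infty$.

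(b) If $j\ge1$ and $x\cdot x'\ge0$ for all $x,x'\in K'$, then
$G_K(\infty)=\theta_j\big(\theta_{d-1}\rho/(2\theta_d)\big)^j$.
In particular $G_{\R^d}(\infty)=\theta_d(\theta_{d-1}/2)^d$ and $G_\bH(\infty)=4^{1-d}\theta_{d-1}^d$.
\end{prop}

{\bf Remarks.} 1. Under A3, $\delta_n\to0$. It decays like a power of $n$ if $B$ is convex or has a Lipschitz boundary. When $L<1$, monotonicity in $r$ shows that the probability in Theorem \ref{t:main} is itself of the order of the error term.

2. The term $1/m$ is needed, since for fixed $m$ and $L$ the probability tends to $(1-p_k(\theta_dL))^m$; see Section \ref{ss:main}. The term $1/\log n$ cannot be reduced for this $\Lambda$ either. Take $A$ to be a ball, $d\ge3$, $k\ge2$ and $m=n$, with $r$ as in \cite[Theorem 2.3]{HPY}. Then Lemma 4.2 and the proof of Lemma 5.2 in \cite{HPY} give
\[
-\log\Pr[R_{n,n,k}\le r]=\Lambda\big(1+2(k-1)/(\theta_dL)+o(1/L)\big).
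\]

3. If $m/n\to\tau\in(0,\infty)$, then $\lambda=O(L^{1-d})$, and expanding $\Lambda$ recovers the formulae of \cite[Theorems 2.2 and 2.3]{HPY} with their $O(1/\log n)$ errors. (For $d=k=2$ the expansion contains one more interior term, $(m/n)e^{-\beta}\log\log n/\log n$. It appears in Proposition 5.3 of the arXiv version of \cite{HPY}, but not in Theorem 2.3 there.)

\medskip
We now give the resulting limit laws, starting with smooth domains. Set
\[
m_1:=n^{2/d}(\log n)^{3-k-2/d},\qquad m_2:=n(\log n)^{d-1},\qquad a_{d,k}:=\frac{(\theta_d/2)^{1-1/d}}{(k-1)!\,\theta_{d-1}} .
\]

\begin{theo}[The three regimes]\label{t:smooth}
Suppose A1 holds, or A2 holds with $d=2$. Let $m=m(n)\to\infty$, the value $\infty$ being allowed, and let $\beta\in\R$. Put $S_n:=n\theta_df_0R_{n,m,k}^d$ and $\sigma:=|\partial A|/|A|^{1-1/d}$.

(i) If $m/m_1\to\tau\in[0,\infty)$ and $m/m_2\to0$, then
\begin{multline*}
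\Pr[S_n-\log m-(k-1)\log\log m\le\beta]\\
\to\exp\Big(-\frac{e^{-\beta}}{(k-1)!}-2^{(1-k)/2}d^{(3-k)/2-1/d}a_{d,k}\,\sigma\sqrt\tau\,e^{-\beta/2}\Big).
\end{multline*}

(ii) If $m/m_1\to\infty$ and $m/m_2\to0$, then with $m':=mn^{-1/d}$,
\[
\Pr[S_n/2-\log m'-(k-2+1/d)\log\log m'\le\beta]\to\exp(-a_{d,k}\,\sigma e^{-\beta}).
\]

(iii) If $m/m_2\to\tau\in(0,\infty]$, then with $b:=(2-2/d)/\theta_d$,
\begin{multline*}
\Pr[S_n/2-(1-1/d)\log n-(d+k-3+1/d)\log\log n\le\beta]\\
\to\exp\Big(-\frac{(1-1/d)^{k-1}b^{(d-1)^2/d}}{(k-1)!}\,\sigma\,G_\bH(\tau b^{1-d})e^{-\beta}-\1_{\{d=2,\,k=1\}}\frac{G_{\R^2}(\pi\tau)}{\pi}e^{-2\beta}\Big).
\end{multline*}
\end{theo}

Every sequence $m(n)\to\infty$ has a subsequence to which one of the three cases applies. The two-component law found in \cite{HPY} for $d=k=2$ arises because $m_1=n$ there. Case (iii) with $m=\infty$ is the limit law of \cite{Pen}, and the same law holds as soon as $m/m_2\to\infty$.

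\begin{theo}[Polytopes]\label{t:poly}
Suppose A2 holds, and let $b:=\max_\varphi j_\varphi/(d\rho_\varphi)$. Assume one of the following:
\begin{itemize}
\item[(a)] $m/m_2\to\tau\in(0,\infty]$; then set $q:=k-1$ and $\gamma_\varphi:=G_\varphi(\tau b^{1-d})$.
\item[(b)] $m/n\to\tau\in(0,\infty)$; then set $q:=k-d$ and $\gamma_\varphi:=\tau\kappa_\varphi$.
\end{itemize}
Among the strata attaining $b$, let $\mathcal F$ consist of those maximizing $q/\rho_\varphi$, and let $b'$ be this maximum. Then for $\beta\in\R$,
\begin{multline*}
\Pr\big[nf_0R_{n,m,k}^d-b\log n-((d-1)b+b')\log(b\log n)\le\beta\big]\\
\to\exp\Big(-\frac1{(k-1)!}\sum_{\varphi\in\mathcal F}\sigma_\varphi\gamma_\varphi\rho_\varphi^{k-1}e^{-\rho_\varphi\beta}\Big).
\end{multline*}
\end{theo}

{\bf Remark.} For the cube $[0,1]^d$ we have $\rho_\varphi=2^{j_\varphi-d}\theta_d$, so $b$ is attained by the edges and the two-dimensional faces. When $m/n\to\tau$, the two-dimensional faces determine the limit if $k<d$, the edges do if $k>d$, and both contribute if $k=d$. For complete coverage with $k=1$, both contribute in every dimension. By Proposition \ref{p:G}(b), if $\theta_{d-1}N^{1/d}\exp(-2^{1-d}\theta_dL)\to y\in(0,\infty)$ with $L\ge1$, then
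\[
\Pr[R_{n,\infty,1}\le r]\to\exp\Big(-dy-2^{-d}\pi\binom d2y^2\Big).
\]
For $d=2,3$ this agrees with \cite{Pen}.

\medskip
Penrose \cite{Pen} proved that $nf_0R_{n,\infty,k}^d/\log n\to b$ almost surely for convex polytopes. Just before that result, in the arXiv version, he conjectured that convexity is unnecessary. In the non-convex case $b$ means the maximum of $j_\varphi/(d\rho_\varphi)$ over $A$ and all its faces, whether or not their tangent cones are convex. The conjecture is false, so Theorem \ref{t:poly} does not extend to all polytopes.

\begin{prop}[Convexity is needed]\label{p:nonconvex}
For each $d\ge4$ there is a polytope $A=B\subset\R^d$, homeomorphic to a ball, such that $\Pr[nf_0R_{n,\infty,k}^d>2b\log n]\to1$ for every $k$.
\end{prop}

Our strategy for Theorem \ref{t:main} is as follows. The clumps have diameter of order $\ell:=r/L$. We choose one random representative from each occupied clump. Representatives are far apart by construction, so the Chen--Stein method shows that their number is nearly Poisson, with a polynomially small error (Lemma \ref{l:Poisson}).

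The main task is to compute the mean of this number to relative accuracy $1/L$, uniformly in $m$. Formula \eqref{e:G} involves reciprocal volumes, which are hard to control for very small cells. We therefore draw the representative from the larger set left uncovered at radius $r-s\ell$, where $s\in[1,2]$. This set is never small near a clump, so the functional to be averaged is bounded. Averaging over $s$ then controls the effect of replacing spheres by hyperplanes (Lemma \ref{l:local}). An exact identity (Lemma \ref{l:transport}) brings us back to $G_K$. Similar normalizations by a local integral are used in Gaussian extreme value theory; see Dieker and Yakir \cite{DY}.

\section{Preparatory results}

Fix $0<c_1<c_2$. Until the end of Section \ref{ss:mean} we assume that $n$ is large and
\begin{equation}\label{e:window}
c_1\log n\le L\le c_2\log n .
\end{equation}
Positive constants $c,C$, and those in $O(\cdot)$ terms, may depend on $A,B,k,c_1,c_2$ and on the cone in question. They never depend on $n,m,r$, on the parameter $s$, or on the point considered. With $\ell=r/L$ we have $\ell^{-d}=f_0N$ and $\lambda=m\ell^d/|B|$. The term of $\Lambda$ belonging to $\varphi$ is therefore
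\begin{equation}\label{e:term}
\Lambda_\varphi:=|\varphi|\,\ell^{-j_\varphi}p_k(\rho_\varphi L)G_\varphi(\lambda).
\end{equation}
We shall also use the elementary bounds
\begin{equation}\label{e:pk}
e^{-b}p_k(a)\le p_k(a+b)\le(1+b/a)^{k-1}e^{-b}p_k(a),\qquad a>0,\ b\ge0 .
\end{equation}

\subsection{Geometrical lemmas}

\begin{lemm}[Volumes in a cone]\label{l:vol}
Let $K$ be a cone and $\nu(x):=|B(x,1)\cap K|$. Then $\nu\ge\rho$ on $K$, and $w\perp E$. For $x\in K'$,
\[
\nu(x)\ge\rho+c\min(\|x\|,1),\qquad \nu(x)=\rho+w\cdot x+O(\|x\|^2),\qquad w\cdot x\ge c\|x\|.
\]
Also, for any $x\in\R^d$, the unit vectors $v$ with $\1_K(x+v)\ne\1_K(v)$ form a set of surface measure $O(\|x\|)$.
\end{lemm}

\begin{proof}
Let $n_i$ be the inward unit normals to the facets of $K$. If $\1_K(x+v)\ne\1_K(v)$, then $|v\cdot n_i|\le\|x\|$ for some $i$, which proves the last claim. Since $\frac{d}{dt}\nu(tx)=\int(x\cdot v)\1_K(tx+v)\,dv$ for almost all $t$, the expansion of $\nu$ follows. Symmetry gives $w\perp E$.

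For $x\in K$ we have $K-x\supset K$, so $\nu(x)\ge\rho$. For $x\in K'\setminus\{o\}$, compactness gives an $i$ with $x\cdot n_i\ge c\|x\|$. Then $B(o,1)\cap(K-x)\setminus K$ contains a cylinder of height $c\min(\|x\|,1)$, whose base is a fixed small disc in the relative interior of the $i$th facet. This proves the lower bound for $\nu$. Comparing it with the expansion along a ray gives $w\cdot x\ge c\|x\|$.
\end{proof}

Under each of A1--A3 we also have, for large $n$,
\begin{equation}\label{e:fat}
|B(y,a)\cap A|\ge ca^d\qquad\text{whenever } y\in A,\ \dist(y,B)\le r,\ 0<a\le r .
\end{equation}

\begin{definition}\label{d:type}{\rm
Let $K$ be a cone and $\xi\in K'$. A point $x\in A$ has {\em type} $(K,\xi)$ if $A$ and $B$ coincide in $B(x,10r)$ and the following holds after a rigid change of coordinates. We have $x=\ell\xi$, and there is a volume-preserving homeomorphism $\Phi$ of $\R^d$ such that
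\[
\Phi(x)=x,\qquad \sup_y\|\Phi(y)-y\|\le\ell/L,\qquad \Phi(A)\cap B(x,10r)=K\cap B(x,10r).
\]
Given a constant $M$, a {\em patch} with cone $K$ and {\em size} $\omega$ consists of a weight $\chi:A\to[0,1]$ and a map $\xi:\{\chi>0\}\to K'\cap B(o,ML)$ with two properties. First, each $x$ with $\chi(x)>0$ has type $(K,\xi(x))$. Second, the image of $\chi(x)dx$ under $\xi$ has a density on $K'$ that is $O(\ell^{d-j})$ everywhere and equals $\ell^{d-j}(\omega+O(r))$ on $K'\cap B(o,L/M)$.}
\end{definition}

\begin{lemm}[Decomposition into patches]\label{l:patch}
Under A1 or A2, there are a constant $M$, a set $A_0\subset A$ and a bounded number of patches whose weights add up to $\1_{A\setminus A_0}$. Each patch belongs to a stratum $\varphi$ and has cone $K_\varphi$, and the sizes of the patches belonging to $\varphi$ add up to $|\varphi|$.

Under A1, $A_0$ is empty. Under A2 it is the union of a set of volume $O(r^d)$ and, if $d=3$, a set of volume $O(r^2)$ whose points satisfy $|B(x,a)\cap A|\ge\theta_3a^3/2$ for all $a\le r$.
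\end{lemm}

\begin{proof}
Assume A1. The points further than $10r$ from $\partial A$ form a patch with cone $\R^d$ and size $|A|$. Call the rest of $A$ the collar. Take a finite Lipschitz partition of unity $(\chi_i)$ near $\partial A$, each $\chi_i$ being compactly supported in a chart where $A=\{(y',y_d):y_d\ge\zeta(y')\}$. For $x$ in the collar and in the support of $\chi_i$, set
\[
\Delta(y'):=\zeta(y')-\zeta(x')-\nabla\zeta(x')\cdot(y'-x'),\qquad\|y'-x'\|\le11r .
\]
Then $\Delta=O(r^{1+\alpha})$, and we extend $\Delta$ continuously to $\R^{d-1}$ with the same bound. The shear $\Phi(y):=(y',y_d-\Delta(y'))$ preserves volume, fixes $x$, and moves points by at most $\ell/L=r/L^2$ for large $n$. In $B(x,10r)$ it turns $A$ into a half-space, in which $x$ has depth $(x_d-\zeta(x'))/J(x')$, where $J:=(1+\|\nabla\zeta\|^2)^{1/2}$.

Write this depth as $\ell t$. Then $dx=\ell J(x')\,dx'\,dt$, and $J(x')\,dx'$ is surface measure on $\partial A$. Also $t=O(L)$ and $\chi_i(x)=\chi_i(x',\zeta(x'))+O(r)$, and every point of the chart with $0\le t\le cL$ is in the collar. So the restriction of $\chi_i$ to the collar is a patch with cone $\bH$ and size $\int_{\partial A}\chi_i$.

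Now assume A2, and count $A$ as a face. For convex polytopes $P,Q$ that meet, $\dist(z,Q)\ge c\dist(z,P\cap Q)$ for all $z\in P$. Hence, after triangulating if necessary, there is a constant $c_0\in(0,1)$ with the following property. If $\varphi$ is a face of positive dimension and $z$ is in its relative interior, then the ball $B(z,c_0\dist(z,\partial\varphi))$ meets only faces containing $\varphi$, and in this ball $A$ coincides with $z+K_\varphi$. Here $\partial\varphi$ is the relative boundary.

Let $\Sigma_j$ be the union of the faces of dimension at most $j$. Put $M_d:=0$ and $M_{j-1}:=M_j+(2M_j+11)/c_0$. Given $x\in A$, take the least $j$ with $\dist(x,\Sigma_j)\le M_jr$. The points with $j=0$ have total volume $O(r^d)$, and we put them in $A_0$.

If $j\ge1$, let $z$ be a nearest point of $\Sigma_j$ to $x$. Then $\dist(z,\Sigma_{j-1})>(M_{j-1}-M_j)r$, so $z$ lies in a unique $j$-dimensional face $\varphi$, and $A$ coincides with $z+K_\varphi$ in $B(x,10r)$. Assign $x$ to $\varphi$. If $K_\varphi$ is convex, then $x$ has type $(K_\varphi,(x-z)/\ell)$ with $\Phi$ the identity. Conversely, suppose $z\in\varphi$, $\dist(z,\partial\varphi)\ge Cr$ for a large enough $C$, and $y\in K'_\varphi\cap B(o,M_jr)$. Then $z+y$ is assigned to $\varphi$, with nearest point $z$. So the points assigned to $\varphi$ form a patch of size $|\varphi|$.

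If $K_\varphi$ is not convex, then $d=3$, $\varphi$ is an edge, and $K_\varphi$ is a union of two half-spaces. The points assigned to such edges make up the second part of $A_0$.
\end{proof}

\subsection{The limiting cells}

Fix a cone $K$. The function $\eta_x$ is concave and $1$-Lipschitz.

\begin{lemm}[Localization]\label{l:loc}
Let $x\in K$, and let $\Pi_0\subset\Pi$ be a Poisson process of intensity $1/2$ on $S\times(0,\infty)$. There is a function $D\ge32(1+\|x\|)$ of $\Pi_0$, satisfying $\E D^p\le C_p(1+\|x\|)^p$ for all $p\ge1$, with the following property. For each $y\in K$ with $\|y-x\|\ge D$, at least $k$ points $(v,h)\in\Pi_0$ satisfy
\[
h\le D/32,\qquad \Big\|v-\frac{y-x}{\|y-x\|}\Big\|\le\frac14 .
\]
In particular $\eta_x(y)\le-16$ for all such $y$.
\end{lemm}

\begin{proof}
Cover $S$ by finitely many subsets of positive surface measure and diameter at most $1/8$. Let $H$ be the least number, not below $1+\|x\|$, such that each subset contains $k$ directions $v$ with $(v,h)\in\Pi_0$ and $h\le H$. Then $H$ has exponential tails beyond $1+\|x\|$. Take $D:=32H$. For $y$ as in the statement, $(y-x)/\|y-x\|$ is within $2\|x\|/\|y-x\|\le1/16$ of $y/\|y\|\in S$, which gives the $k$ points. For any one of them, $h-(y-x)\cdot v\le-\|y-x\|/2$.
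\end{proof}

For $x\in K'$ and $s\in[1,2]$ define
\[
f_x(a):=\frac{\psi_\lambda(|Z_x(a)|)}{|Z_x|},\qquad \Gamma_s(x):=e^{d\rho s-w\cdot x}\,\E f_x(s).
\]
The function $f_x$ is non-increasing. If $Z_x(1/2)$ is non-empty, then $Z_x$ contains the part of $K$ in an open ball of radius $1/2$ centred in $K$, so $|Z_x|\ge2^{-d}\rho$. Also $\psi_\lambda(a)\le\min(1,\lambda a)$. Hence
\begin{equation}\label{e:fbound}
f_x(a)\le C\lambda^*\quad(a\ge1/2),\qquad \Gamma_s(x)\le C\lambda^*e^{-c\|x\|}.
\end{equation}

\begin{lemm}[Change of level]\label{l:transport}
For every $s\in[1,2]$ and $\lambda\in(0,\infty]$, $\int_{K'}\Gamma_s(x)\,dx=G_K(\lambda)$.
\end{lemm}

\begin{proof}
We claim that for $x,y\in K$, $s\ge0$ and any non-negative measurable functional $F$,
\begin{equation}\label{e:swap}
e^{d\rho s-w\cdot x}\,\E\big[F(\eta_x-s)\1\{\eta_x(y)>s\}\big]=e^{-w\cdot y}\,\E\big[F(\eta_y)\1\{\eta_y(x)>-s\}\big].
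\end{equation}
Both $\eta_x-s$ and $\eta_y$ have the form $z\mapsto\min(b-z\cdot v)$, with $(v,b)$ running over a unit intensity Poisson process. For the first the process lives on $\{b>x\cdot v-s\}$, and for the second on $\{b>y\cdot v\}$. In each case the indicator says that there are no points with $b\le\mu(v):=\max(x\cdot v-s,\,y\cdot v)$. Since $|S|=d\rho$, both sides of \eqref{e:swap} equal $\exp(-\int_S\mu(v)dv)$ times the expectation of $F$ for the process on $\{b>\mu(v)\}$. This proves the claim.

Now take
\[
F(\eta):=\frac{\psi_\lambda(|K\cap\{\eta>0\}|)}{|K\cap\{\eta>0\}|\;|K\cap\{\eta>-s\}|},
\]
with $0/0:=0$. Integrating the left side of \eqref{e:swap} over $x\in K'$ and $y\in K$ gives $\int_{K'}\Gamma_s$. Integrating the right side over $x\in K$ and $y\in K'$ gives $G_K(\lambda)$. The common value in \eqref{e:swap} is unchanged when $x$ and $y$ are translated by the same vector of $E$, so the two integrals agree.
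\end{proof}

\begin{proof}[Proof of Proposition \ref{p:G}]
(a) Lemma \ref{l:transport} and \eqref{e:fbound} give $G_K(\lambda)\le C\lambda^*$. Monotonicity, concavity and continuity are inherited from $\psi_\lambda$, and they imply $G_K(\lambda)\ge\lambda^*G_K(1)$. Finally $0\le\lambda-\psi_\lambda(a)/a\le\lambda^2a$, and $\E|Z_x|\le C(1+\|x\|)^d$ by Lemma \ref{l:loc}. This gives the expansion at $0$.

(b) Here $x\cdot v\ge0$ for $x\in K'$ and $v\in S$, so $\eta_x(o)>0$ and $Z_x\cap E$ has positive $j$-dimensional measure. Use \eqref{e:swap} with $s=0$ and $F(\eta):=(|K\cap\{\eta>0\}|\,|E\cap\{\eta>0\}|)^{-1}$. Integrate the left side over $x\in K'$, $y\in E$, and the right side over $x\in K$ with $y=o$. As before the results agree, so $G_K(\infty)=\E[|Z_o\cap E|^{-1}]$.

The set $Z_o\cap E$ is the zero cell of a stationary isotropic Poisson hyperplane process in $E$. For a unit vector $e\in E$, the mean number of its hyperplanes meeting $[o,e]$ is $a:=\int_S(v\cdot e)^+dv=\theta_{d-1}\rho/\theta_d$. For such a process, the mean reciprocal volume of the zero cell equals the intensity of cells, which is $\theta_j(a/2)^j$; see \cite[Sections 10.3 and 10.4]{SW}.
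\end{proof}

\section{Probability approximations}

In this section the samples are Poisson. Let $\Po$ have intensity $nf_0$ on $A$. For $m<\infty$, let $\cQ$ be independent of $\Po$ with intensity $m/|B|$ on $B$; for $m=\infty$, let $\cQ:=B$. Write $T(y)$ for the distance from $y$ to the $k$th nearest point of $\Po$, so that $T$ is $1$-Lipschitz (or identically infinite). For $s\in[1,2]$ define
\[
V:=\{y\in B:T(y)>r\},\qquad V_s:=\{y\in A:T(y)>r-s\ell\},
\]
\[
U:=V\cap\cQ,\qquad U_s:=V_s\cap\bigcup_{y\in U}B(y,r).
\]
Then $R'_{n,m,k}\le r$ if and only if $U$ is empty. By the Lipschitz property and \eqref{e:fat},
\begin{equation}\label{e:big}
y\in U\ \Longrightarrow\ A\cap B(y,\ell)\subset U_s\ \text{ and }\ |A\cap B(y,\ell)|\ge c\ell^d .
\end{equation}
Set
\[
F_s(x):=\E\Big[\frac{\1\{x\in U_s\}}{|U_s\cap B(x,6r)|}\,\Big|\,\Po\Big],\qquad g_s(x):=\E F_s(x),\qquad \mu_s:=\int_A g_s(x)\,dx .
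\]

\begin{lemm}\label{l:F}
(a) $F_s(x)\le C\lambda^*\ell^{-d}\1\{x\in V_s\}$, and $F_s(x)=0$ if $\dist(x,B)>r$.

(b) Suppose that $A$ and $B$ coincide in $B(x,10r)$, that $x\in V_s$, and that $V_s\cap B(x,7r)\subset B(x,r/2)$. Then
\[
F_s(x)=\frac{\psi_\lambda(\ell^{-d}|V\cap B(x,r/2)|)}{|V_s\cap B(x,r/2)|}.
\]
\end{lemm}

\begin{proof}
(a) The second claim is clear. The bound $C\ell^{-d}$ follows from \eqref{e:big}. If $m<\infty$, the ratio in the definition of $F_s(x)$ is also at most $\sum_{y\in U\cap B(x,r)}|V_s\cap B(y,r)|^{-1}$. Given $\Po$, this sum has mean
\[
\lambda\ell^{-d}\int_{V\cap B(x,r)}|V_s\cap B(y,r)|^{-1}dy .
\]
Cover $B(x,r)$ by a bounded number of sets of diameter at most $r$. Since $V\subset V_s$, each contributes at most $1$ to the integral.

(b) Under these conditions $x\in U_s$ if and only if $U$ meets $B(x,r/2)$, and in that case $U_s\cap B(x,6r)=V_s\cap B(x,r/2)$. The conditional probability that $U$ meets $B(x,r/2)$ is the stated numerator. For $m=\infty$ we use that $V$ is relatively open, so that $V\cap B(x,r/2)$, being equal to $V\cap B(x,7r)$, has positive volume if it is non-empty.
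\end{proof}

\begin{lemm}[Poisson approximation]\label{l:Poisson}
For all $s\in[1,2]$ and $m\in(0,\infty]$,
\[
|\Pr[R'_{n,m,k}\le r]-e^{-\mu_s}|\le Cn^{-c}\mu_s .
\]
\end{lemm}

\begin{proof}
Let $\Xi$ be an independent Poisson process of unit intensity on $\R^d\times(0,\infty)$. Call $(x,t)\in\Xi$ a {\em representative} if $x\in U_s$ and no $(x',t')\in\Xi$ has $x'\in U_s\cap B(x,6r)$ and $t'<t$. Let $W$ be the number of representatives. If $U$ is non-empty then $0<|U_s|<\infty$ by \eqref{e:big}, and the earliest point of $\Xi$ over $U_s$ is a representative. So almost surely $W=0$ if and only if $U$ is empty. By the Mecke formula \cite{LP},
\[
\E W=\int\E\Big[\1\{x\in U_s\}\int_0^\infty e^{-t|U_s\cap B(x,6r)|}dt\Big]dx=\mu_s .
\]

Partition $\R^d$ into cubes $Q$ of diameter $r$. Let $I_Q$ indicate that there is a representative over $Q$, and let $J_Q$ indicate that $U_s$ meets $Q$. Representatives are more than $6r$ apart, so $W=\sum_QI_Q$, and $I_QI_{Q'}=0$ for distinct cubes with $\dist(Q,Q')\le4r$. Also $I_Q\le J_Q$. The variable $I_Q$ is determined by the Poisson processes within $8r$ of $Q$, and $J_Q$ by those within $2r$. Hence $\E[I_QI_{Q'}]\le\E J_Q\,\E J_{Q'}$ for {\em all} distinct $Q,Q'$.

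We apply \cite[Theorem 1]{AGG}. It states that if each $I_Q$ is independent of the indicators indexed outside a set $\mathcal N_Q\ni Q$, then
\[
|\Pr[W=0]-e^{-\E W}|\le\sum_Q\sum_{Q'\in\mathcal N_Q}\E I_Q\,\E I_{Q'}+\sum_Q\sum_{Q'\in\mathcal N_Q\setminus\{Q\}}\E[I_QI_{Q'}].
\]
Let $\mathcal N_Q$ consist of the cubes within $16r$ of $Q$. The right side is then at most $C(\max_Q\E J_Q)\sum_Q\E J_Q$.

Let $Q^+$ be the $2r$-neighbourhood of $Q$. If $J_Q=1$, then $|U_s\cap Q^+|\ge c\ell^d$ by \eqref{e:big}. Since $\Pr[x\in U_s]\le\theta_d(6r)^dg_s(x)$, we obtain $\E J_Q\le CL^d\int_{Q^+}g_s$. Thus $\sum_Q\E J_Q\le CL^d\mu_s$. By Lemma \ref{l:F}(a) and \eqref{e:fat}, $g_s\le C\ell^{-d}e^{-cL}$, so $\max_Q\E J_Q\le CL^{2d}e^{-cL}$. The result follows from \eqref{e:window}.
\end{proof}

\begin{lemm}[Local approximation]\label{l:local}
Fix a cone $K$ and a constant $M$. If $x$ has type $(K,\xi)$ with $\|\xi\|\le ML$, then for all $m\in(0,\infty]$,
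\[
\int_1^2\big|\ell^dg_s(x)-p_k(\rho L)\Gamma_s(\xi)\big|\,ds\le C\lambda^*L^{-1}p_k(\rho L)e^{-c\|\xi\|}.
\]
\end{lemm}

\begin{proof}
Use the coordinates of Definition \ref{d:type}, with $\ell$ as the unit of length. Then $r=L$ and $x=\xi$. In $B(x,10L)$ the Poisson process $\Po':=\Phi(\Po)$ has intensity $L^{1-d}\1_K$. Let $T'$ be the $k$th nearest neighbour distance for $\Po'$, so that
\begin{equation}\label{e:TT}
|T'(\Phi(y))-T(y)|\le2/L\qquad\text{whenever $T(y)<\infty$.}
\end{equation}

{\em Step 1: the probability that $x$ is uncovered.} For $a\in[0,3]$,
\[
\Pr[T'(x)>L-a]=p_k\big(L^{1-d}(L-a)^d\nu(x/(L-a))\big).
\]
By Lemma \ref{l:vol} and \eqref{e:pk}, this is at most $Cp_k(\rho L)e^{-c\|x\|}$. Together with Lemma \ref{l:F}(a) and \eqref{e:fbound}, this proves the lemma when $\|x\|>L^{1/4}$.

From now on assume $\|x\|\le L^{1/4}$, and put $\vartheta:=(1+\|x\|)^2/L$. The same two results give
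\begin{equation}\label{e:onept}
\Pr[T'(x)>L-a]=p_k(\rho L)e^{d\rho a-w\cdot x}(1+O(\vartheta)),\qquad a\in[0,3].
\end{equation}
Let $\cE:=\{T'(x)>L-s\}$. By \eqref{e:TT} and \eqref{e:onept}, the symmetric difference of $\cE$ and $\{x\in V_s\}$ has probability $O(\vartheta)\Pr[\cE]$. Hence $g_s(x)=\Pr[\cE]\,(\E[F_s(x)|\cE]+O(\lambda^*\vartheta))$. Since $\vartheta e^{-w\cdot x}\le CL^{-1}e^{-c\|x\|}$, it is enough to prove that
\begin{equation}\label{e:goal}
\int_1^2\big|\E[F_s(x)|\cE]-\E f_x(s)\big|\,ds\le C\lambda^*\vartheta .
\end{equation}

{\em Step 2: a coupling.} Fix $s$ and condition on $\cE$. Call the points of $\Po'$ in $B(x,L-s)$ {\em inner}, and the others {\em outer}. The outer points still form a Poisson process, independent of the inner ones. Write them as $x+(L-s+h)v$ with $\|v\|=1$. For $0<h\le L$, the pairs $(v,h)$ have intensity
\[
q(v,h)=(1+(h-s)/L)^{d-1}\1_K(x+(L-s+h)v).
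\]
Let $q_0(v,h):=\1_K(v)$, the intensity of $\Pi$, and set $q:=q_0$ for $h>L$. As $K$ is a convex cone, $q\ge q_0/2$. By the last part of Lemma \ref{l:vol},
\begin{equation}\label{e:tv}
\int_0^H\!\!\int|q-q_0|\,dv\,dh\le CH(H+1+\|x\|)/L,\qquad H\le L .
\end{equation}
Take independent Poisson processes $\Pi_0,\Pi_1,\Pi_2,\Pi_3$ with respective intensities $q_0/2$, $\min(q,q_0)-q_0/2$, $(q_0-q)^+$ and $(q-q_0)^+$. Put $\Pi:=\Pi_0\cup\Pi_1\cup\Pi_2$, and let $\Pi_0\cup\Pi_1\cup\Pi_3$ supply the outer points with $h\le L$. Let $D$ be as in Lemma \ref{l:loc}, and $\eps:=2D^2/L$. The joint law of $(\Pi,\eps)$ does not depend on $s$, and $\E\eps\le C\vartheta$.

Let $\cG$ be the event that all of the following hold:
\begin{itemize}
\item[(i)] $x\in V_s$ and $\eps\le1/4$;
\item[(ii)] $\Pi_2\cup\Pi_3$ has no point with $h\le3D$;
\item[(iii)] there are exactly $k-1$ inner points, all lying in $B(x,L-3-D)$;
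\item[(iv)] every ball $B(z,L/10)$ with $z\in K$ and $1.2L\le\|z\|\le9L$ contains at least $k$ points of $\Po'$.
\end{itemize}
We claim that $\Pr[\cG^c|\cE]\le C\vartheta$. For (i), use Step 1 and Markov's inequality. For (ii), use \eqref{e:tv} and the independence of $D$ and $\Pi_2\cup\Pi_3$. For (iii), the number of inner points is Poisson with mean at least $cL$, conditioned to be below $k$, so it equals $k-1$ with probability $1-O(1/L)$. Each inner point is uniform in $K\cap B(x,L-s)$, so it falls outside $B(x,L-3-D)$ with probability $O(\E D/L)$. The balls in (iv) lie in $B(x,10L)\setminus B(x,L)$. Each contains one of a fixed bounded number of balls of radius $L/20$ centred in $K$, and each of those holds a Poisson number of points with mean at least $cL$. So (iv) fails with probability $O(e^{-cL})$.

{\em Step 3: far points are covered.} We show that on $\cG$,
\begin{equation}\label{e:far}
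T'(y)\le L-16\qquad\text{for all }y\in K\text{ with }D\le\|y-x\|\le8L .
\end{equation}
Write $y=x+ae$ with $\|e\|=1$. If $a\le L/2$, each of the $k$ points in Lemma \ref{l:loc} gives an outer point whose distance from $y$ is at most
\[
(L-s+h-a)+a\|v-e\|\le L-a/2\le L-16 .
\]
If $a>L/2$, then $\|y\|\ge0.4L$, and (iv) with $z=y+0.8Ly/\|y\|$ gives $T'(y)\le0.9L$.

{\em Step 4: near points.} Still on $\cG$, let $y\in K\cap B(x,D)$, and let $T''(y)$ be the distance from $y$ to the nearest outer point. By (iii), $\max(T'(y),L-3)=\max(T''(y),L-3)$. For any $(v,h)$,
\[
0\le\|(L-s+h)v-(y-x)\|-(L-s)-\big(h-(y-x)\cdot v\big)\le D^2/L .
\]
Points with $h>3D$ affect neither $T''(y)$ nor $\eta_x(y)$, because $\Pi_0$ has a point with $h\le D$. So by (ii),
\[
0\le T''(y)-(L-s)-\eta_x(y)\le D^2/L .
\]
Combine this with \eqref{e:TT}, \eqref{e:far} and the fact that $Z_x(-1)\subset B(x,D)$. We obtain
\[
Z_x(\eps)\subset\Phi(V_s\cap B(x,7L))\subset Z_x(-\eps),\qquad Z_x(s+\eps)\subset\Phi(V\cap B(x,7L))\subset Z_x(s-\eps).
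\]
In particular $V_s\cap B(x,7L)\subset B(x,L/2)$, so Lemma \ref{l:F}(b) applies. As $\Phi$ preserves volume,
\begin{equation}\label{e:sandwich}
\frac{\psi_\lambda(|Z_x(s+\eps)|)}{|Z_x(-\eps)|}\le F_s(x)\le\frac{\psi_\lambda(|Z_x(s-\eps)|)}{|Z_x(\eps)|}.
\end{equation}

If $Z_x(s-\eps)$ is empty, then $F_s(x)=f_x(s)=0$. Otherwise some $y_0\in K$ has $\eta_x(y_0)>3/4$. By concavity, the homothety with centre $y_0$ and ratio $(3/4-\eps)/(3/4+\eps)$ maps $Z_x(-\eps)$ into $Z_x(\eps)$. So both denominators in \eqref{e:sandwich} equal $|Z_x|(1+O(\eps))$. In either case, \eqref{e:fbound} shows that on $\cG$,
\[
|F_s(x)-f_x(s)|\le f_x(s-\eps)-f_x(s+\eps)+C\lambda^*\eps .
\]

{\em Step 5: averaging over $s$.} Off $\cG$, both $F_s(x)$ and $f_x(s)$ are at most $C\lambda^*$. Therefore
\[
\big|\E[F_s(x)|\cE]-\E f_x(s)\big|\le\E\big[(f_x(s-\eps)-f_x(s+\eps))\1\{\eps\le1/4\}\big]+C\lambda^*\vartheta .
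\]
The law of $(f_x,\eps)$ does not depend on $s$. For $\eps\le1/4$, monotonicity and \eqref{e:fbound} give
\[
\int_1^2(f_x(s-\eps)-f_x(s+\eps))\,ds\le2\eps f_x(3/4)\le C\lambda^*\eps .
\]
Fubini's theorem now yields \eqref{e:goal}.
\end{proof}

\section{Proof of theorems}

\subsection{The mean number of occupied clumps}\label{ss:mean}

Let $\delta(r):=0$ under A1 or A2, and $\delta(r):=|\{x:\dist(x,\partial B)\le10r\}|$ under A3.

\begin{prop}\label{p:mean}
Assume \eqref{e:window}. For each $m\in(0,\infty]$ there is an $s\in[1,2]$ such that
\[
|\mu_s-\Lambda|\le C(L^{-1}+\delta(r))\Lambda+Cn^{-c}.
\]
Consequently, if also $\Lambda\le2\log n$, then $|\Pr[R'_{n,m,k}\le r]-e^{-\Lambda}|\le C(L^{-1}+\delta(r))$.
\end{prop}

\begin{proof}
It suffices to bound $\int_1^2|\mu_s-\Lambda|\,ds$. Suppose A1 or A2 holds, and consider a patch $(\chi,\xi)$ with cone $K$ and size $\omega$. Integrating Lemma \ref{l:local} over the patch gives
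\[
\int_1^2\Big|\int\chi g_s\,dx-\ell^{-d}p_k(\rho L)\int\chi(x)\Gamma_s(\xi(x))\,dx\Big|\,ds\le C\lambda^*L^{-1}\ell^{-j}p_k(\rho L).
\]
By the definition of a patch, \eqref{e:fbound} and Lemma \ref{l:transport},
\[
\int\chi(x)\Gamma_s(\xi(x))\,dx=\ell^{d-j}\big(\omega G_K(\lambda)+O(\lambda^*(r+e^{-cL}))\big).
\]
Now $\lambda^*\le CG_K(\lambda)$ by Proposition \ref{p:G}. Summing over the patches of Lemma \ref{l:patch} and using \eqref{e:term}, we find that
\[
\int_1^2\Big|\int_{A\setminus A_0}g_s\,dx-\Lambda\Big|\,ds\le C\Lambda/L .
\]

On $A_0$ we use Lemma \ref{l:F}(a). By \eqref{e:fat}, the part of volume $O(r^d)$ contributes $O(L^de^{-cL})=O(n^{-c})$. The other part, present only if $d=3$, contributes at most $C\lambda^*\ell^{-3}r^2p_k(\theta_3L/2)$. This is at most $CrL\Lambda_\varphi$ for any facet $\varphi$, and hence is $O(\Lambda/L)$.

Under A3, the points of $B$ further than $10r$ from $\partial B$ have type $(\R^d,o)$, and Lemmas \ref{l:local} and \ref{l:transport} apply to them. The remaining points with $g_s>0$ have volume at most $\delta(r)$. There $g_s\le C\lambda^*\ell^{-d}p_k(\theta_dL)\le C\Lambda$ by Lemma \ref{l:F}(a).

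The last assertion follows from Lemma \ref{l:Poisson}, because $\delta(r)\to0$ and $\Lambda e^{-\Lambda/2}$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:main}

We may assume that $n$ is large. By Proposition \ref{p:G}(a), whenever $L\ge1$,
\begin{equation}\label{e:crude}
c\min(m,n)e^{-\theta_dL}\le\Lambda\le CnL^{d-1}p_k\big(L\min_\varphi\rho_\varphi\big).
\end{equation}
Choose $c_2$ so large that $\Lambda\le1/n$ for all $m$ whenever $L\ge c_2\log n$. Since $\Pr[R_{n,m,k}\le r]$ and $\Pr[R'_{n,m,k}\le r]$ increase with $r$, the result for $L>c_2\log n$ follows from that for $L=c_2\log n$. So assume $1\le L\le c_2\log n$. Then $\delta(r)\le\delta_n$.

\medskip
{\bf Case 1: $m\ge n^{1/(4d)}$.} Suppose first that $\Lambda\le\log n$. By \eqref{e:crude}, $L\ge(8d\theta_d)^{-1}\log n$, so Proposition \ref{p:mean} gives the result for $R'_{n,m,k}$.

To de-Poissonize, let $n^\pm:=n\pm n^{2/3}$ and $m^\pm:=m\pm m^{2/3}$, with $\infty^\pm:=\infty$. The threshold decreases when $X$-points are added and increases when $Y$-points are added. So by Chebyshev's inequality,
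\[
\Pr[R'_{n^-,m^+,k}\le r]-Cn^{-c}\le\Pr[R_{n,m,k}\le r]\le\Pr[R'_{n^+,m^-,k}\le r]+Cn^{-c}.
\]
By concavity, $G_K(\lambda)\le G_K(a\lambda)\le aG_K(\lambda)$ for $a\ge1$. Together with \eqref{e:pk} this gives $\Lambda(n^\pm,m^\mp,r)=\Lambda(1+O(n^{-c}))$. Applying Proposition \ref{p:mean} to both bounds, with a slightly wider window \eqref{e:window}, proves the result for $R_{n,m,k}$.

If $\Lambda>\log n$, then by continuity there is an $r'>r$, still with $L\le c_2\log n$, at which $\Lambda(n,m,r')=\log n$. By the result at $r'$ and monotonicity, both probabilities are $O(1/\log n+\delta_n)$ at $r$. So is $e^{-\Lambda}$.

\medskip
{\bf Case 2: $m<n^{1/(4d)}$.} Put $p:=p_k(\theta_dL)$. We have $\ell^d\le C/n$ and $\lambda\le Cm/n$. By Proposition \ref{p:G}(a), the $d$-dimensional stratum contributes $mp+O(m^2/n)$ to $\Lambda$, and the others contribute $O(m\ell)$. Thus $\Lambda=mp+O(n^{-c})$.

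Except with probability $O(mr+m^2r^d)=O(n^{-c})$, the balls of radius $r$ around the $Y$-points are disjoint and contained in $A$. In the Poisson model they then contain independent numbers of $X$-points. Hence $\Pr[R'_{n,m,k}\le r]=e^{-mp}+O(n^{-c})$.

For fixed sample sizes, the restriction of the $X$-sample to these balls is within total variation distance $O(mr^d)$ of a Poisson process. Hence $\Pr[R_{n,m,k}\le r]=(1-p)^m+O(n^{-c})$. Since $|(1-p)^m-e^{-mp}|\le1/m$, the proof is complete. \qed

\subsection{Proof of Theorems \ref{t:smooth} and \ref{t:poly}}

In each case we choose $r$ so that the event in question is $\{R_{n,m,k}\le r\}$. Then $L\to\infty$, and by Theorem \ref{t:main} we need only find the limit of $\Lambda$. We use $p_k(a)\sim a^{k-1}e^{-a}/(k-1)!$ as $a\to\infty$, and Proposition \ref{p:G}(a).

\begin{proof}[Proof of Theorem \ref{t:smooth}]
Write $u:=\theta_dL$, and let $\Lambda_A$ and $\Lambda_\partial$ be the interior and boundary parts of $\Lambda$. In (i) and (ii) we have $\lambda\to0$, so
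\[
\Lambda_A\sim\frac{m\,u^{k-1}e^{-u}}{(k-1)!},\qquad \Lambda_\partial\sim a_{d,k}\,\sigma\,mn^{-1/d}(u/2)^{k-2+1/d}e^{-u/2}.
\]
In (i), this gives $\Lambda_A\to e^{-\beta}/(k-1)!$ and
\[
\Lambda_\partial\sim a_{d,k}\,\sigma\,2^{2-k-1/d}m^{1/2}n^{-1/d}(\log m)^{(k-3)/2+1/d}e^{-\beta/2}.
\]
This tends to $0$ if $\tau=0$. If $\tau>0$, then $\log m\sim(2/d)\log n$, and we get the stated limit.

In (ii), $\Lambda_\partial\to a_{d,k}\sigma e^{-\beta}$ and $\Lambda_A=O(m_1/m)\to0$.

In (iii), $L\sim b\log n$ and $\lambda\to\tau b^{1-d}$. So $\Lambda_\partial=\sigma N^{1-1/d}p_k(u/2)G_\bH(\lambda)$ converges to the first term in the exponent. The term $\Lambda_A$ is of order $n^{2/d-1}(\log n)^{4-d-k-2/d}$. It tends to $0$ unless $d=2$ and $k=1$, in which case it tends to $\pi^{-1}G_{\R^2}(\pi\tau)e^{-2\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poly}]
Here $L\sim b\log n$. In case (a), $G_\varphi(\lambda)\to\gamma_\varphi$, and in case (b), $G_\varphi(\lambda)\sim\gamma_\varphi L^{1-d}$. Put $e_\varphi:=j_\varphi/d-\rho_\varphi b\le0$. In both cases
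\[
\Lambda_\varphi\sim\frac{\sigma_\varphi\gamma_\varphi\rho_\varphi^{k-1}e^{-\rho_\varphi\beta}}{(k-1)!}\;n^{e_\varphi}(b\log n)^{(d-1)e_\varphi+q-\rho_\varphi b'} .
\]
The product of the last two factors equals $1$ for $\varphi\in\mathcal F$, and tends to $0$ otherwise.
\end{proof}

\subsection{Proof of Proposition \ref{p:nonconvex}}

It suffices to take $k=1$. In this proof $c,C$ depend only on $d$. For $\eps\in(0,1/2)$ let
\[
H:=[0,\eps]^2\cup([0,1]\times[0,\eps^3]),\qquad P:=\{(az,a):z\in H,\ 0\le a\le1\},\qquad A:=P\times[0,1]^{d-3}.
\]
Thus $P\subset\R^3$ is a pyramid over an L-shaped hexagon, and $A$ is homeomorphic to a ball.

The solid angle of $P$ at its apex is at least $c\eps^2$. At any other point $(az,a)$, the tangent cone of $P$ contains the image of a coordinate octant under the linear map $(y,t)\mapsto(y+tz,t)$, where $z\in[0,1]^2$. So its solid angle is at least $c$. Normalized solid angles multiply under Cartesian products. Hence $\rho_\varphi\ge c\eps^2$ for every face of $A$, and $b\le C\eps^{-2}$.

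Define $r$ by $nf_0r^d=2b\log n$. For integers $0\le i\le1/(3r)$, let
\[
x_i:=(10r,0,10r,3ir,0,\dots,0).
\]
For large $n$ these points lie in $A$, and the balls $B(x_i,r)$ are disjoint. If $y\in A\cap B(x_i,r)$, then $y_1/y_3\ge9/11>\eps$, and so $0\le y_2\le11\eps^3r$. Therefore
\[
nf_0|A\cap B(x_i,r)|\le C\eps^3b\log n\le C\eps\log n .
\]
Fix $\eps$ so small that, for large $n$, each of the balls misses $\{X_1,\dots,X_n\}$ with probability at least $n^{-1/(2d)}$. The expected number of empty balls is then at least $n^{-1/(2d)}/(3r)$, which tends to infinity. The events that disjoint balls are empty are pairwise negatively correlated, so the variance of this number is at most its mean. Hence with probability tending to $1$ some ball is empty, and then $R_{n,\infty,1}>r$. \qed

\section{Discussion}

The approximation in \cite{HPY} amounts to replacing $G_K(\lambda)$ by its tangent $\kappa\lambda$ at the origin. This counts a clump once for each receiver in it, and so overestimates $\Lambda$. The discrepancy has the same sign as the one observed there for $m=100n$, and it becomes significant when $m/n$ is comparable with $L^{d-1}$. We have not carried out simulations.

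Some limitations remain. We keep $k$ fixed and the densities uniform, and we do not consider manifolds or random radii, as in \cite{PYman,PYrate}. For finite $\lambda$, and for cones not covered by Proposition \ref{p:G}(b), we have no closed form for $G_K(\lambda)$. Finally, we do not determine the limit law for non-convex polytopes with $d\ge4$. In the example of Proposition \ref{p:nonconvex}, the hardest places to cover lie at distance of order $r$ from an edge, so the angles at the faces do not suffice to describe the answer.

\end{document}
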